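# Continuous fields of C\*-algebras over spaces with property C

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known trivialization theorems for fields of Kirchberg algebras and of strongly self-absorbing C\*-algebras require a finite-dimensional base. We prove them over every compact metrizable space with Haver's property C, using a local-to-global theorem for arbitrary separable C(X)-algebras. Conversely, every strongly infinite-dimensional compactum carries a nontrivial unital field of Jiang–Su algebras, and so does some weakly infinite-dimensional compactum.

## 1. Introduction

A *compactum* is a compact metrizable space. If $A$ is a $C(X)$-algebra, $a(x)$ denotes the image of $a\in A$ in the fibre $A(x)$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous with maximum $\|a\|$. If these functions are all continuous, $A$ is called *continuous*, or a *field*.

### Previous results

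Dadarlat [D1, Theorems 1.1 and 1.2] proved that separable unital $\mathcal O_n$-fields over a finite-dimensional compactum are locally trivial. He also gave a KK-theoretic triviality criterion for fields of KK-semiprojective Kirchberg algebras. The strongest later results that I know are the following. All assume $\dim X<\infty$.

* Dadarlat [D2] removed KK-semiprojectivity and showed that invertibility in $KK_X$ can be checked on fibres.
* Hirshberg, Rørdam and Winter [HRW] showed that absorption of a strongly self-absorbing algebra $\mathcal D$ passes from the fibres to the whole algebra.
* Dadarlat and Winter [DW1] showed that separable unital fields with fibre $\mathcal D$ are trivial.

Some hypothesis on $X$ is needed. There are nontrivial UHF fields over $\prod_{\mathbb N}S^2$ [HRW] and nontrivial $\mathcal O_2$-fields over the Hilbert cube [D2]. The existence of nontrivial unital fields with fibre $\mathcal O_\infty$ or the Jiang–Su algebra $\mathcal Z$ was left open in [DW1]. Kirchberg's classification theorem (see [Ga]) applies over any base, but it assumes $\mathcal O_\infty$-stability and a global $KK_X$-equivalence.

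### New results

A compactum $X$ has **property C** if, for every sequence $(\mathcal U_n)$ of open covers, there are families $\mathcal V_n$ of pairwise disjoint open sets such that each member of $\mathcal V_n$ lies in a member of $\mathcal U_n$, and $\bigcup_n\mathcal V_n$ covers $X$.

It is **strongly infinite-dimensional** if it has a sequence of pairs of disjoint closed sets such that any choice of closed separators, one for each pair, has nonempty intersection. Otherwise it is **weakly infinite-dimensional**. The standard hierarchy [En, Chapters 5 and 6] is

$$\text{finite-dimensional}\Rightarrow\text{countable-dimensional}\Rightarrow\text{property C}\Rightarrow\text{weakly infinite-dimensional}.$$

Thus every compactum that is a countable union of finite-dimensional subspaces has property C. So does Pol's compactum [Po], which is not such a union. Property C passes to closed subsets.

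**Theorem A.** *Let $X$ be a compactum with property C.*

1. *Every separable unital $C(X)$-algebra $A$ with all fibres isomorphic to $\mathcal O_n$ is locally trivial. It is trivial if $n=2$ or $n=\infty$. For $3\le n<\infty$, it is trivial if and only if $(n-1)[1_A]=0$ in $K_0(A)$.*
2. *Let $A$ be a separable field of Kirchberg algebras over $X$, let $D$ be any Kirchberg algebra, and let $\sigma\in KK(D,A)$ have all $\sigma_x$ invertible. Assume either that $D$ and all $A(x)$ are stable, or that $D$ and $A$ are unital and $\sigma_*[1_D]=[1_A]$. Then there is a $C(X)$-linear isomorphism $\Phi:C(X)\otimes D\to A$ with $KK(\Phi|_D)=\sigma$.*
3. *If $A,B$ are separable nuclear fields over $X$, then $\sigma\in KK_X(A,B)$ is invertible if and only if every $\sigma_x$ is invertible.*

**Theorem B.** *Let $X$ be a compactum with property C, let $\mathcal D$ be strongly self-absorbing, and let $A$ be a separable $C(X)$-algebra. If every fibre is $\mathcal D$-stable, then $A\cong A\otimes\mathcal D$. If $A$ is unital and every fibre is isomorphic to $\mathcal D$, then $A\cong C(X)\otimes\mathcal D$. Both isomorphisms are $C(X)$-linear.*

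These follow from a principle that needs no nuclearity, continuity or semiprojectivity. Call a \*-homomorphism $\varphi:A\to B$ **rectifiable** if there is a norm-continuous path $(v_t)_{t\ge0}$ of unitaries in $M(B)$ such that $\operatorname{Ad}v_t\circ\varphi$ converges pointwise to an isomorphism. Replacing $v_t$ by $v_0^*v_t$, we may assume $v_0=1$. Then $\varphi$ is homotopic to the limit. If $\varphi$ is $C(X)$-linear, so are the limit and the homotopy.

**Theorem C.** *Let $X$ be a compactum with property C. A morphism $\varphi:A\to B$ of separable $C(X)$-algebras is rectifiable if and only if every $\varphi_x$ is rectifiable.*

The last theorem shows that property C is the weakest condition in the hierarchy above under which Theorems B and C hold. It also answers the question of [DW1] for $\mathcal Z$.

**Theorem D.**

1. *Let $X$ be any strongly infinite-dimensional compactum and let $d\ge13$. There is a separable unital field $A$ over $X$, with all fibres isomorphic to $\mathcal Z$, such that $C^*(1,a_1,\dots,a_d)$ has a character for all self-adjoint $a_1,\dots,a_d\in A$. In particular $\mathcal Z$ does not embed unitally in $A$, so $A$ is neither trivial nor $\mathcal Z$-stable.*
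2. *There is a weakly infinite-dimensional compactum over which the same conclusion holds, both for the fibre $\mathcal Z$ and for any UHF fibre.*

I do not prove that every compactum without property C carries a counterexample. For Kirchberg fibres, I claim failure only over the Hilbert cube (Remark 3.1).

## 2. Proof of Theorem C

We use a path version of Elliott's one-sided intertwining argument; compare [Rø, Proposition 2.3.5] and [Sz].

**Lemma 2.1.** *An inclusion $A\subset B$ of separable C\*-algebras is rectifiable if and only if it satisfies:*

$(*)$ *For all compact $F\subset A$ and $K\subset B$ and all $\varepsilon>0$, there is a norm-continuous path $(u_t)_{t\in[0,1]}$ of unitaries in $M(B)$ with $u_0=1$ such that*
$$\|u_tau_t^*-a\|<\varepsilon\quad(a\in F,\ t\in[0,1]),\qquad \operatorname{dist}(u_1bu_1^*,A)<\varepsilon\quad(b\in K).$$

*Proof.* Suppose $\operatorname{Ad}v_t|_A$ converges to an isomorphism $\theta$. Choose $s$ with $\|v_tav_t^*-v_sav_s^*\|<\varepsilon$ for all $t\ge s$ and $a\in F$. The path $v_t^*v_s$, $t\ge s$, starts at $1$ and moves $F$ by less than $\varepsilon$. Moreover $\operatorname{Ad}(v_t^*v_s)(b)\to\theta^{-1}(v_sbv_s^*)\in A$, uniformly for $b\in K$. A long enough initial segment of this path proves $(*)$.

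Conversely, assume $(*)$ and take dense sequences $(a_j)$ in $A$ and $(b_j)$ in $B$. Recursively choose paths $u^{(n)}$ starting at $1$ and elements $c_{n,j}\in A$, $j\le n$, such that, with $w_0=1$ and $w_n=u_1^{(n)}w_{n-1}$:

* $\|w_nb_jw_n^*-c_{n,j}\|<2^{-n}$ for $j\le n$;
* each $u^{(n)}_t$ commutes up to $2^{-n}$ with $a_1,\dots,a_n$ and with all $c_{m,j}$ for $m<n$.

Put $v_{n-1+t}=w_{n-1}^*(u_t^{(n)})^*$ for $t\in[0,1]$. Then $\operatorname{Ad}v_t|_A$ converges pointwise to an isometric \*-homomorphism $\theta$. Since $\|\theta(c_{n,j})-b_j\|\le2^{1-n}$, it is onto. ∎

*Proof of Theorem C.* Rectifiability clearly passes to fibres. Conversely, suppose every $\varphi_x$ is rectifiable. Then $\varphi$ and all $\varphi_x$ are injective, so we regard them as inclusions. We verify $(*)$ for given $F,K,\varepsilon$.

As in [D1], we construct a tower of local approximations. The tower here is infinite, and property C will decide where to stop. Put $\varepsilon_n=2^{-n}\varepsilon$, $F_1=F$ and $K_1=K$.

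**Step 1: the tower.** Suppose compact sets $F_n\subset A$ and $K_n\subset B$ are given. For $x\in X$, apply $(*)$ in the fibre to $F_n(x)$, $K_n(x)$ and $\varepsilon_n$. Since $B$ is separable, $M(B)\to M(B(x))$ is onto. Hence the resulting unitary path lifts to a unitary path $u$ in $M(B)$ starting at $1$. By compactness of $K_n$, there is a finite $S\subset A$ such that $(u_1bu_1^*)(x)$ is at distance less than $\varepsilon_n$ from $S(x)$ for every $b\in K_n$.

The function $(y,b)\mapsto\|b(y)\|$ is upper semicontinuous on $X\times B$. By compactness of $F_n$, $K_n$ and $[0,1]$, these strict inequalities therefore persist on a neighbourhood of $x$. We obtain a finite open cover $\mathcal U_n$ and, for each $U\in\mathcal U_n$, a path $u^U$ starting at $1$ and a finite set $S_U\subset A$, such that for all $y\in U$

$$\|(\operatorname{Ad}u^U_t(a)-a)(y)\|<\varepsilon_n\qquad(a\in F_n,\ t\in[0,1]),\tag{1}$$

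$$\min_{s\in S_U}\|(\operatorname{Ad}u^U_1(b)-s)(y)\|<\varepsilon_n\qquad(b\in K_n).\tag{2}$$

Open sets are regarded as labelled by their level $n$. Continue the recursion with the compact sets

$$F_{n+1}=F_n\cup\bigcup_{U\in\mathcal U_n}S_U,\qquad K_{n+1}=\{\operatorname{Ad}u_t^U(b):U\in\mathcal U_n,\ t\in[0,1],\ b\in K_n\}\supset K_n .$$

**Step 2: patching.** By property C and compactness, there are finite disjoint open families $\mathcal V_1,\dots,\mathcal V_N$ that together cover $X$, with each $V\in\mathcal V_n$ contained in some $U(V)\in\mathcal U_n$. Choose continuous functions $f_V:X\to[0,1]$, supported in $V$, such that the sets $\{f_V=1\}$ still cover $X$.

Let $\mu:C(X,M(B))\to M(B)$ be the unital \*-homomorphism $f\otimes m\mapsto fm$. For each $\zeta$, the elements $\mu(\zeta)$ and $\zeta(y)$ have the same image in $M(B(y))$. Define

$$\zeta_{n,t}(y)=\begin{cases}u^{U(V)}_{t f_V(y)}&y\in V\in\mathcal V_n,\\ 1&y\notin\bigcup\mathcal V_n,\end{cases}\qquad w_{n,t}=\mu(\zeta_{n,t}),\qquad w_t=w_{N,t}\cdots w_{1,t}.$$

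Then $(w_t)$ is a norm-continuous unitary path with $w_0=1$. By (1), $w_{n,t}$ moves each element of $F_n$ by at most $\varepsilon_n$. So $w_t$ moves $F$ by less than $\varepsilon$.

Let $b\in K$ and $y\in X$. Choose $n$ and $V\in\mathcal V_n$ with $f_V(y)=1$. By the definition of $K_n$, there is $b'\in K_n$ with
$$\operatorname{Ad}(w_{n-1,1}\cdots w_{1,1})(b)(y)=b'(y).$$
By (2), conjugation by $w_{n,1}(y)$ brings this element within $\varepsilon_n$ of $s(y)$ for some $s\in F_{n+1}$. Each later unitary $w_{m,1}$ moves $s$ by at most $\varepsilon_m$. Hence
$$\operatorname{dist}\big((w_1bw_1^*)(y),A(y)\big)<\varepsilon\qquad\text{for every }y\in X.$$
A partition of unity [D1, Lemma 2.1(iv)] gives $\operatorname{dist}(w_1bw_1^*,A)<\varepsilon$. This proves $(*)$. ∎

## 3. Proofs of Theorems A and B

*Proof of Theorem B.* The algebra $\mathcal D$ is nuclear, and any two unital \*-homomorphisms $\mathcal D\to\mathcal D\otimes\mathcal D$ are asymptotically unitarily equivalent [DW2, Theorem 2.2]. The $K_1$-injectivity assumed there is automatic [Wi]. Since $\mathcal D\cong\mathcal D\otimes\mathcal D$, both factor embeddings $\mathcal D\to\mathcal D\otimes\mathcal D$ are rectifiable.

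Tensoring with an identity map shows that $e\mapsto e\otimes1$, $E\to E\otimes\mathcal D$, is rectifiable for every $\mathcal D$-stable $E$. Theorem C applied to $A\to A\otimes\mathcal D$ gives the first assertion.

For the second, the map $C(X)\otimes\mathcal D\to A\otimes\mathcal D$ is fibrewise the second factor embedding. So Theorem C gives $C(X)\otimes\mathcal D\cong A\otimes\mathcal D\cong A$. ∎

For Theorem A we use the following results. The first three are due to Kirchberg and Phillips, the last to Dadarlat.

* **(K1)** Let $D$ be separable and nuclear, and let $A$ be separable and $\mathcal O_\infty$-stable with a full projection. Every $\sigma\in KK(D,A)$ is the class of a full \*-homomorphism. It can be chosen unital if both algebras are unital and $\sigma_*[1]=[1]$ [Ga, Theorem A].
* **(K2)** An injective \*-homomorphism between stable Kirchberg algebras, or a unital one between unital Kirchberg algebras, is rectifiable if its KK-class is invertible [Ga, Theorems B and C].
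* **(K3)** Every $KK_X$-class between separable, stable, $\mathcal O_\infty$-stable fields of Kirchberg algebras is represented by a fibrewise injective $C(X)$-linear \*-homomorphism (Kirchberg; see [Ga, Theorem E]).
* **(K4)** Over any compactum, every separable nuclear field $E$ is $KK_X$-equivalent to a separable unital field $E^\sharp$ of Kirchberg algebras [D2, Theorem 2.5].

*Proof of Theorem A.* (2) By Theorem B, $A$ is $\mathcal O_\infty$-stable, hence purely infinite. Its primitive spectrum $X$ is compact, so it contains a full projection [PR, Proposition 2.7]. By (K1), $\sigma$ is represented by a full map $D\to A$, unital in the unital case. Its $C(X)$-linear extension $C(X)\otimes D\to A$ has rectifiable fibres by (K2). By Theorem C, it is homotopic to a $C(X)$-linear isomorphism.

(1) The cases $n=2,\infty$ are contained in Theorem B. Let $n$ be finite. A unital $C(X)$-algebra with simple fibres is continuous [D1, Lemma 2.3]. If $(n-1)[1_A]=0$, the UCT for $\mathcal O_n$ gives $\sigma\in KK(\mathcal O_n,A)$ with $\sigma_*[1]=[1_A]$. Each $\sigma_x$ is an isomorphism on K-theory, hence invertible, so $A$ is trivial by (2). The converse is clear.

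In general, continuity of K-theory shows that each point has a closed neighbourhood $V$ with $(n-1)[1]=0$ in $K_0(A(V))$. Since $V$ has property C, $A(V)$ is trivial.

(3) Suppose all $\sigma_x$ are invertible. By (K4), we may replace $A$ by $A^\sharp\otimes\mathcal O_\infty\otimes\mathcal K$, and likewise $B$. Represent $\sigma$ as in (K3). By (K2) and Theorem C, the representative is $C(X)$-linearly homotopic to an isomorphism. The other implication is immediate. ∎

**Remark 3.1.** Theorem A(1) fails over the Hilbert cube $X$ for every $n$, including $n=\infty$. This follows easily from [D2, §3], which gives an $\mathcal O_2$-field $E$ with $K_1(E)\ne0$. Cut down $(E\oplus C(X,\mathcal O_n))^\sharp\otimes\mathcal O_\infty$ by a full projection of class $(0,[1])$. By Kirchberg–Phillips the fibres are $\mathcal O_n$, and $(n-1)[1]=0$ if $n$ is finite. But $K_1\neq0$, whereas $K_1(C(X,\mathcal O_n))=0$.

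## 4. A common-zero condition

Let $Q_m$ be the set of positive $m\times m$ matrices of trace one. It is compact and convex, hence homeomorphic to a cube. Consider the following condition on a compactum $X$.

**(P)** There are continuous maps $q_j:X\to Q_{m_j}$, $j\geq1$, such that for every $n$, any continuous functions $\eta_{j,i}:X\to\mathbb C^{m_j}$ $(1\le i\le j\le n)$ satisfying $\eta_{j,i}(x)\in\operatorname{ran}q_j(x)$ for all $x$ have a common zero.

The next proof is a relative of Dixmier and Douady's fixed-point construction of a nontrivial field of Hilbert spaces [DD].

**Lemma 4.1.** *Every strongly infinite-dimensional compactum satisfies (P).*

*Proof.* Choose $f_i:X\to[-1,1]$ equal to $-1$ and $1$ on the two sets of the $i$-th pair in the definition. Then

$$\text{every continuous }g:X\to[-1,1]^k\text{ agrees with }(f_1,\dots,f_k)\text{ at some point.}\tag{3}$$

Indeed, if $g$ takes values in the open cube, each set $\{f_i=g_i\}$ separates the $i$-th pair. The general case follows by compactness.

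Put $m_j=j+1$ and identify $Q_{m_j}$ with a cube. Let the maps $q_j$ be given by consecutive disjoint groups of the coordinates $f_i$. Given $\eta_{j,i}$ as in (P), set $S_j=\sum_{i\le j}\eta_{j,i}\eta_{j,i}^*$. This has rank less than $m_j$ everywhere, and its range lies in $\operatorname{ran}q_j$. For $\delta>0$ we can therefore define continuous maps
$$g_j=\frac{(\delta-S_j)_+}{\operatorname{Tr}(\delta-S_j)_+}:X\to Q_{m_j}.$$
By (3), there is $x$ with $q_j(x)=g_j(x)$ for all $j\le n$. The range of $S_j(x)$ then lies in the spectral subspace of $S_j(x)$ for $[0,\delta)$, so $\|S_j(x)\|<\delta$. Let $\delta\to0$ and use compactness. ∎

### Test algebras

Given $r\ge1$ and a continuous $q:X\to Q_m$, put
$$H=\mathbb C\xi\oplus(\mathbb C^r\otimes\mathbb C^m),\qquad L(x)=\mathbb C\xi\oplus(\mathbb C^r\otimes\operatorname{ran}q(x)),$$
where $\xi$ is a unit vector. Let $e$ be the projection onto $\mathbb C\xi$. Let $B(r,q)\subset C(X,\operatorname{End}H)$ be the C\*-algebra generated by $C(X)$, by $e$, by $0\oplus(M_r\otimes1_m)$, and by the functions
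$$x\mapsto|v\otimes q(x)c\rangle\langle\xi|\qquad(v\in\mathbb C^r,\ c\in\mathbb C^m).$$
Its fibre at $x$ is $\operatorname{End}L(x)\oplus M_r$. The second summand acts on $L(x)^\perp$ and is absent if $q(x)$ is invertible. Since $\dim L(x)=(r+1)+r(\operatorname{rank}q(x)-1)$, we have:

* **(B1)** Every tracial state $\tau$ of a fibre satisfies $\tau(e)\le1/(r+1)$.
* **(B2)** Every fibre receives a unital \*-homomorphism from $M_r\oplus M_{r+1}$.

Assume (P) and fix $d$. We will use test algebras $B_n=B(r_n,q_{j_n})$, with associated spaces $H_n$ and $L_n(x)$, where

$$j_n>j_{n-1},\qquad j_n\ge d\,r_n\dim(H_1\otimes\dots\otimes H_{n-1}).\tag{4}$$

**Lemma 4.2.** *Let $\Xi=\xi^{\otimes n}$. Let $b_1,\dots,b_d:X\to\operatorname{End}(H_1\otimes\dots\otimes H_n)$ be continuous, with $b_i(x)\Xi\in L_1(x)\otimes\dots\otimes L_n(x)$ for all $x$. Then, for some $x$, $\Xi$ is a common eigenvector of $b_1(x),\dots,b_d(x)$.*

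*Proof.* The orthogonal complement of $\Xi$ is the direct sum over $k\le n$ of the spaces
$$H_1\otimes\dots\otimes H_{k-1}\otimes(\mathbb C^{r_k}\otimes\mathbb C^{m_{j_k}})\otimes\xi^{\otimes(n-k)}.$$
Expand the $k$-th components of $b_1\Xi,\dots,b_d\Xi$ in a basis of $H_1\otimes\dots\otimes H_{k-1}\otimes\mathbb C^{r_k}$. By (4), this gives at most $j_k$ continuous functions with values in $\operatorname{ran}q_{j_k}$. By (P), these functions, for all $k$ together, have a common zero. ∎

## 5. Nontrivial fields of Jiang–Su algebras

We prove that (P) implies the conclusion of Theorem D(1). We build algebras that map to tensor products of test algebras, and whose fibres converge to $\mathcal Z$.

### Models and joins

A *model* is a unital $C(X)$-subalgebra $A\subset C(X\times T,M_N)$, where $T$ is a compactum. It is a field, and its fibres are the subhomogeneous algebras obtained by restriction to $\{x\}\times T$. For models $A$ and $B$, pointwise tensor products generate a model $A\otimes_XB$ with fibres $A(x)\otimes B(x)$. Maps between models are unital $C(X)$-linear \*-homomorphisms, and homotopies are paths of such maps. We write $\operatorname{tr}$ for normalized matrix traces.

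Let
$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}.$$
A *block* is a finite tensor product $J$ of algebras $Z_{p,p+1}$. It has $K_0(J)=\mathbb Z[1]$ and $K_1(J)=0$.

Call a model $A$ *collapsible* if, for some block $J$, the map $a\mapsto a\otimes1$ into $A\otimes J$ is homotopic to a map with range in $C(X)\otimes J$. The *join* of a model $E$ and a block $J$ is the model
$$E*J=\{f\in C([0,1],E\otimes J):f(0)\in C(X)\otimes J,\ f(1)\in E\otimes1\}.$$
Its fibres are the joins $E(x)*J$. Evaluation at $1$ is a map $E*J\to E$.

**Lemma 5.1.**

1. *For a block $J$, there is a homotopy of unital maps $\theta_\lambda:J\to J\otimes J$ with $\theta_0(f)=f\otimes1$ and $\theta_1(f)=1\otimes f$.*
2. *Every join is collapsible. If $A$ and $B$ are collapsible, so is $A\otimes_XB$.*
3. *Each fibre of a collapsible model has $K_0=\mathbb Z[1]\cong\mathbb Z$ and $K_1=0$.*

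*Proof.* (1) This goes back to Jiang [Ji]. It suffices to treat $J=Z_{p,q}$. Choose a path of unital embeddings $\alpha_s:M_p\to M_p\otimes M_p$ from the first factor to the second, and a similar path $\beta_s$ for $M_q$. View $J\otimes J$ as an algebra of functions of $(y,z)\in[0,1]^2$. Up to reordering tensor factors, put
$$\theta_\lambda(f)(y,z)=(\alpha_s\otimes\beta_{s'})(f(t)),\quad t=(1-\lambda)y+\lambda z,\quad s=\frac{\lambda(1-z)}{1-t},\quad s'=\frac{\lambda z}{t}.$$
Both $s$ and $s'$ lie in $[0,1]$. The value is independent of $s$ when $t=1$, and of $s'$ when $t=0$, so the formula is well defined and continuous. On the edges $y=0$, $y=1$, $z=0$, $z=1$ we may take $s'=1$, $s=1$, $s'=0$, $s=0$ respectively. These give the boundary conditions of $J\otimes J$.

(2) The algebra $(E*J)\otimes J$ consists of the paths in $E\otimes J\otimes J$ that start in $C(X)\otimes J\otimes J$ and end in $E\otimes1\otimes J$. First deform $f\otimes1$ through the paths $t\mapsto(\mathrm{id}\otimes\theta_\lambda)f(t)$. Then deform through $t\mapsto(\mathrm{id}\otimes\theta_1)f(ct)$, with $c$ going from $1$ to $0$. The boundary conditions hold throughout, and the final path is a constant in $C(X)\otimes1\otimes J$. For $A\otimes_XB$, tensor the two homotopies.

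(3) By the Künneth theorem, $A(x)\to A(x)\otimes J$ is an isomorphism on K-theory. Up to homotopy it factors through $J$, so $K_1=0$ and $[1]$ generates $K_0$. This class has infinite order because $A(x)$ has a tracial state. ∎

### Controlling traces

**Lemma 5.2.** *There is a path of positive contractions $h_t\in Z_{p,p+1}$ with $h_0=0$ and $h_1=1$ such that, for all $t,u\in[0,1]$, at most a proportion $2/p$ of the eigenvalues of $h_t(u)$ lie outside $\{0,1\}$.*

*Proof.* Put $P=p(p+1)$. For $k\in\{p,p+1\}$, let $d_k(t)\in M_k$ be diagonal with entries $\min(1,\max(0,kt-i+1))$, $1\le i\le k$. Form $\hat d_k(t)\in M_P$ by repeating each entry $P/k$ times consecutively. Choose a unitary path $w_u$, independent of $t$, such that $w_0$ conjugates $\hat d_p(t)$ to $d_p(t)\otimes1$ and $w_1$ conjugates $\hat d_{p+1}(t)$ to $1\otimes d_{p+1}(t)$. Set
$$h_t(u)=w_u\big((1-u)\hat d_p(t)+u\,\hat d_{p+1}(t)\big)w_u^*.$$
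The $j$-th entries of the two diagonal matrices are both $0$ or both $1$ unless $|j-Pt|<p+1$. This leaves at most $2(p+1)$ exceptions. ∎

**Lemma 5.3.** *Let $A$ be collapsible, let $\pi:A\to C(X,M_r)$ be a map with $r\geq3$, and let $E=A\otimes_XB(r,q)$. Define*
$$\varphi:A\to E,\qquad\varphi(a)=a\otimes e+1\otimes\big(0\oplus(\pi(a)\otimes1_m)\big).$$
*There are a block $J$ and a map $\Phi:A\to E*J$ such that $\Phi(a)(1)=\varphi(a)\otimes1$ and*
$$\tau\circ\Phi_x\ge(1-2/r)\operatorname{tr}\circ\pi_x\tag{5}$$
*for every $x$ and every tracial state $\tau$ of $(E*J)(x)$.*

*Proof.* Call a map $\alpha$ from $A$ to a model *$c$-dominating* if $\tau\circ\alpha_x\ge c\operatorname{tr}\circ\pi_x$ for all $x$ and all tracial states $\tau$ of the target fibre. It suffices to check extreme traces. By (B1), $\varphi$ is $r/(r+1)$-dominating.

We first find a dominating map with values in $C(X)\otimes J_0$ for a block $J_0$. Choose a block $I$ and a homotopy $\Gamma_s:A\to A\otimes I$ from $a\mapsto a\otimes1$ to a map $\psi:A\to C(X)\otimes I$. Put
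$$R=\{f\in C([0,1],M_r):f(1)\in\mathbb C1\}.$$
The path $(\pi\otimes\mathrm{id})\Gamma_s$ defines a map $\gamma:A\to C(X)\otimes R\otimes I$. Define $\kappa:R\to Z_{r,r+1}$ by
$$\kappa(f)(u)=w_u\operatorname{diag}\big(\underbrace{f(0),\dots,f(0)}_{r},f(u)\big)w_u^*.$$
Here the unitary path $w_u$ is chosen so that the endpoint values are $f(0)\otimes1_{r+1}$ and $1_r\otimes\operatorname{diag}(f(0),f(1))$, with $f(1)$ read as a scalar in the last expression.

Let $J_0=Z_{r,r+1}\otimes I$ and $\psi'=(\mathrm{id}\otimes\kappa\otimes\mathrm{id})\gamma:A\to C(X)\otimes J_0$. The $r$ copies of $f(0)$ make $\psi'$ an $r/(r+1)$-dominating map.

The identity of $R$ is homotopic to $f\mapsto f(1)$, so $\psi'$ is homotopic to $\psi$, viewed as a map into $C(X)\otimes J_0$. In turn, $(\varphi\otimes\mathrm{id})\Gamma_s$ joins $\varphi\otimes1$ to $\psi$. We obtain a homotopy
$$\Lambda_s:A\to E\otimes J_0,\qquad\Lambda_0=\psi',\quad\Lambda_1=\varphi\otimes1,$$
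whose two ends are $r/(r+1)$-dominating.

Take $h_t\in J_1=Z_{2r,2r+1}$ from Lemma 5.2 and put $J=J_0\otimes J_1$. View $\Lambda(a)$ as an element of $E\otimes J_0\otimes C[0,1]$. Define $\Phi(a)(t)$ by applying the functional calculus $g\mapsto g(h_t)$ to the last factor. The endpoint values are $\psi'(a)\otimes1$ and $\varphi(a)\otimes1$, so $\Phi$ maps into $E*J$.

An extreme trace of $E(x)\otimes J_0\otimes J_1$ has the form $\tau_0\otimes(\operatorname{tr}\circ\mathrm{ev}_u)$. Its value on $\Phi_x(a)(t)$ is the average of $\tau_0((\Lambda_s)_x(a))$ over the eigenvalues $s$ of $h_t(u)$. So $a\mapsto\Phi(a)(t)$ is $c$-dominating for
$$c=\Big(1-\frac1r\Big)\frac r{r+1}\ge1-\frac2r.$$
Finally, $C[0,1]$ is central in $E(x)*J$, so each extreme trace of $E(x)*J$ factors through evaluation at some $t$. At the endpoints, the resulting trace on $J$ or on $E(x)$ extends to $E(x)\otimes J$. This proves (5). ∎

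### Proof that (P) implies the conclusion of Theorem D(1)

We construct collapsible models $C(X)=A_0\subset A_1\subset\cdots$. Fix a dense sequence in each $A_k$ when it is constructed. Let $F_n\subset A_n$ consist of the first $n$ terms of the sequences for $A_0,\dots,A_n$. At step $n$ we first choose $r_n$, then $j_n$ satisfying (4), and put $B_n=B(r_n,q_{j_n})$.

* **For odd $n$,** let $r_n=2$ and $A_n=A_{n-1}\otimes_X(B_n*Z_{2,3})$, with connecting map $a\mapsto a\otimes1$.
* **For even $n$,** write $A_{n-1}\subset C(X\times T,M_N)$. Let $\pi_n:A_{n-1}\to C(X,M_{r_n})$ be a direct sum of evaluations at points of $T$. By uniform continuity, we can choose the points, with repetitions allowed, so that $r_n>n$ and
$$\|\pi_n(a)(x)\|\ge\|a(x)\|-1/n\qquad(a\in F_{n-1},\ x\in X).\tag{6}$$
Let $A_{n-1}\to A_n=(A_{n-1}\otimes_XB_n)*J$ be the map of Lemma 5.3.

Each $A_n$ is collapsible by Lemma 5.1. The connecting maps are fibrewise injective; for even $n$ this is due to the summand $a\otimes e$. So $A=\varinjlim A_n$ is a separable unital field with fibres $A(x)=\varinjlim A_n(x)$.

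**The fibres are $\mathcal Z$.** As a limit of subhomogeneous algebras, $A(x)$ is nuclear and quasidiagonal, satisfies the UCT, and has a tracial state. By Lemma 5.1(3), $K_0(A(x))=\mathbb Z[1]\cong\mathbb Z$ and $K_1(A(x))=0$.

By (5), for even $n$ the restrictions of any two tracial states of $A(x)$ to $A_{n-1}(x)$ differ in norm by at most $4/r_n$. So the trace is unique.

Let $a\in A_k(x)$ be positive and nonzero. By (6), $(\pi_n)_x(a)\ne0$ for all large even $n$. By (5), every tracial state of $A_n(x)$ is then strictly positive on $a$. Every nonzero quotient of the subhomogeneous algebra $A_n(x)$ has a tracial state, so $a$ is full in $A_n(x)$. Each nonzero ideal of $A(x)$ meets some $A_k(x)$ nontrivially. Hence $A(x)$ is simple.

For odd $n$, (B2) and evaluation at the endpoints give a unital map $\iota:Z_{2,3}\to B_n(x)$. The formula
$$f\mapsto\big(t\mapsto(\iota\otimes\mathrm{id})\theta_{1-t}(f)\big)$$
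defines a unital map $Z_{2,3}\to B_n(x)*Z_{2,3}$. Its range, viewed in $A_n(x)$, commutes with $A_{n-1}(x)$. Using all odd $n>k$, we get a unital map $Z_{2,3}^{\otimes\infty}\to A(x)\cap A_k(x)'$. By [DT, Theorem 1.1], $\mathcal Z$ embeds unitally in $Z_{2,3}^{\otimes\infty}$. Thus $A(x)$ has a central sequence of unital copies of $\mathcal Z$, and so is $\mathcal Z$-stable [Rø, Theorem 7.2.2].

Unital, separable, simple, nuclear, quasidiagonal, $\mathcal Z$-stable C\*-algebras that satisfy the UCT and have a unique trace are classified by ordered K-theory with unit [MS, Corollary 6.2]. Therefore $A(x)\cong\mathcal Z$.

**Characters.** Evaluation at $1$ in the join gives a map $A_n\to A_{n-1}\otimes_XB_n$ for every $n$. By induction there is a map $A_n\to B_1\otimes_X\dots\otimes_XB_n$.

Let $a_1,\dots,a_d\in A$ be self-adjoint, and choose self-adjoint $a_{i,n}\in A_n$ converging to $a_i$. Lemma 4.2 gives a vector state $\omega_n$ on $A_n$ with $\omega_n(a_{i,n}^2)=\omega_n(a_{i,n})^2$ for all $i$. Extend these states to $A$ and take a weak\* cluster point $\omega$. Then $\omega(a_i^2)=\omega(a_i)^2$. So each $a_i$ lies in the multiplicative domain of $\omega$, and $\omega$ is a character on $C^*(1,a_1,\dots,a_d)$.

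The unital subalgebra $Z_{2,3}$ of $\mathcal Z$ has no characters. It is generated by $(1-t)M_2\otimes1$ and $1\otimes tM_3$, hence by $13$ self-adjoint elements. So $\mathcal Z$ does not embed unitally in $A$. Together with Lemma 4.1, this proves Theorem D(1). ∎

**Remark 5.4.** Suppose that the $q_j$ in (P) take values in rank-one projections. Then each $L_n$ is a vector bundle of rank $r_n+1$. For any sequence $(r_n)$, choose $(j_n)$ as in (4). As in [HRW], form the inductive limit of the section algebras of $\operatorname{End}(L_1\otimes\dots\otimes L_n)$. This field has the UHF fibre $\bigotimes_nM_{r_n+1}$. Lemma 4.2 and the character argument apply to it unchanged.

## 6. A weakly infinite-dimensional example

By Section 5, Theorem D(2) follows from the next proposition.

**Proposition 6.1.** *There is a weakly infinite-dimensional compactum satisfying (P) with all $q_j$ taking values in rank-one projections.*

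The construction follows the inverse-limit method of Dranishnikov, Dydak–Walsh and Levin in cohomological dimension theory; the use of the Sullivan conjecture in that method comes from [DyW, Le]. The connection between stable cohomotopy and weak infinite-dimensionality is due to Dranishnikov. By Theorem B, our space does not have property C. A weakly infinite-dimensional compactum without property C was announced earlier by Borst; we do not use that example.

Write $Y^\wedge$ for Bousfield–Kan completion at $2$, and put $K=\varinjlim_k\Omega^k\Sigma^kS^2$. We use two theorems.

* **(T1)** For a finite $\mathbb Z/2$-complex $Y$, the natural map $(Y^{\mathbb Z/2})^\wedge\to(Y^\wedge)^{h\mathbb Z/2}$ is a weak equivalence. This is the generalized Sullivan conjecture, proved by Carlsson, Lannes and Miller; see [Ca].
* **(T2)** The space of based maps from a connected infinite loop space with torsion fundamental group to the profinite completion of a finite nilpotent complex is weakly contractible [Mc]. In particular, $(S^k)^\wedge\to\operatorname{Map}(K,(S^k)^\wedge)$ is a weak equivalence for $k\ge2$.

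For a real vector bundle $V$ of rank at least $3$ over a space $L$, let
$$\Gamma(L,V)=\operatorname*{holim}_{l\in L}S(V_l)^\wedge$$
be the space of sections of the fibrewise completed sphere bundle, formed over the singular complex of $L$. The functor $\Gamma(-,V)$ takes homotopy colimits of spaces over $L$ to homotopy limits. We omit pullbacks from the notation. Call $V$ *obstructed* if $\Gamma(L,V)=\emptyset$. An obstructed bundle has no nowhere-zero section.

**Lemma 6.2.** *A bundle obstructed over a countable complex is obstructed over a finite subcomplex.*

*Proof.* For a sphere $S$ of dimension at least $2$, $S^\wedge$ is the homotopy limit of the functorial Bousfield–Kan tower $(R_sS)_s$, whose terms are connected and have finite homotopy groups [BK]. Exhaust the complex $L$ by finite subcomplexes $L_s$, and let $\Gamma_s$ be the space of sections over $L_s$ with fibres $R_sS(V_l)$. Then $\Gamma(L,V)\simeq\operatorname{holim}_s\Gamma_s$. Each $\pi_0\Gamma_s$ is finite by obstruction theory.

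If $V$ is unobstructed on every $L_s$, then all $\Gamma_s$ are nonempty. Hence $\varprojlim\pi_0\Gamma_s$ is nonempty, and so is the homotopy limit. ∎

Let $\lambda$ denote the tautological real line bundle.

**Lemma 6.3.** *Let $V$ be obstructed over a finite polyhedron $L$.*

1. *For every $k\geq1$ there is $N$ such that $V\oplus k\lambda$ is obstructed over $L\times\mathbb{RP}^N$.*
2. *Let $C\subset L$ be closed and let $g:C\to S^2$ be continuous. There are a finite polyhedron $L'$ and a map $p:L'\to L$ such that $p^*V$ is obstructed and $g\circ p:p^{-1}(C)\to S^2\subset K$ extends to a map $L'\to K$.*

*Proof.* (1) Let $\mathbb Z/2$ act trivially on $V_l$ and by $-1$ on $\mathbb R^k$. The fixed set of $S(V_l\oplus\mathbb R^k)$ is $S(V_l)$. By (T1),
$$\Gamma(L\times\mathbb{RP}^\infty,V\oplus k\lambda)\simeq\operatorname*{holim}_{l\in L}\big(S(V_l\oplus\mathbb R^k)^\wedge\big)^{h\mathbb Z/2}\simeq\Gamma(L,V)=\emptyset.$$
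Apply Lemma 6.2.

(2) Extend $g$ over a closed polyhedral neighbourhood $N$ of $C$. Put $M=\overline{L\setminus N}$, which is disjoint from $C$. Let $W$ be the double mapping cylinder of
$$N\longleftarrow N\cap M\xrightarrow{\ (\mathrm{id},g)\ }M\times K,$$
and let $p:W\to L$ be the natural map. Then $p^{-1}(C)$ is the copy of $C$ in $N$. The map $g\circ p$ extends to a map $W\to K$: use $g$ on $N$ and on the cylinder, and the projection on $M\times K$.

By (T2), applied fibrewise, $\Gamma(M,V)\to\Gamma(M\times K,V)$ is a weak equivalence. Therefore
$$\Gamma(W,V)\simeq\Gamma(N,V)\times^h_{\Gamma(N\cap M,V)}\Gamma(M,V)\simeq\Gamma(L,V)=\emptyset.$$
The space $K$, and hence $W$, has the weak homotopy type of a countable simplicial complex. Choose a weak equivalence from such a complex to $W$, and let $L'$ be the finite subcomplex given by Lemma 6.2. ∎

*Proof of Proposition 6.1.* Start with $L_1=\mathbb{RP}^4$ and $V_1=4\lambda$. This bundle is obstructed. Indeed, its nonzero top Stiefel–Whitney class vanishes on the sphere bundle, and hence on the fibrewise completion, which has the same mod $2$ cohomology.

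Construct an inverse sequence of finite polyhedra $L_n$ with obstructed bundles $V_n$ by alternating the two operations of Lemma 6.3. Use the first operation to add summands $4j\lambda_j$ for $j=2,3,\dots$, where $\lambda_j$ is the tautological bundle of the new projective factor and $\lambda_1=\lambda$.

Use the second operation as follows. Each $L_n$ has countably many pairs $(C,[g])$, where $C$ is a subcomplex of an iterated barycentric subdivision and $[g]\in[C,S^2]$. Schedule these so that the pullback of each pair is treated at some later stage. Put $X=\varprojlim L_n$.

**Condition (P).** A nowhere-zero section of $\bigoplus_{j\le n}4j\lambda_j$ over $X$ would, by approximation, give one over some $L_m$. It would then be a nowhere-zero section of $V_m$, which is impossible. Let $q_j$ be the rank-one projection onto $\lambda_j\otimes\mathbb C$. Since $j$ sections of $\lambda_j\otimes\mathbb C$ amount to $2j$ sections of $\lambda_j$, condition (P) holds.

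**An extension property.** Let $Z\subset X$ be closed and let $g:Z\to S^2$ be continuous. Up to homotopy, $g$ factors through a map $C\to S^2$, where $C$ is one of the subcomplexes above containing the image of $Z$ in some $L_n$. So $g$ is homotopic to a map that extends to $X\to K$. By compactness, this extension has range in some $\Omega^k\Sigma^kS^2$. That space is an ANR, so Borsuk's homotopy extension theorem shows that $g$ itself extends to $X\to\Omega^k\Sigma^kS^2$.

**Weak infinite-dimensionality.** Suppose $X$ is strongly infinite-dimensional, and take functions $f_i:X\to I=[-1,1]$ satisfying (3). Put $f=(f_1,f_2,f_3)$ and $Z=f^{-1}(\partial I^3)$. Apply the extension property to $f|_Z:Z\to\partial I^3=S^2$. The adjoint of the extension is a map
$$G:X\times I^k\to S^2\wedge(I^k/\partial I^k).$$
On $(f\times\mathrm{id})^{-1}(\partial I^{3+k})$ it equals $c\circ(f\times\mathrm{id})$. Here $c$ sends $(y,s)\in\partial I^3\times I^k$ to $y\wedge[s]$, and sends $I^3\times\partial I^k$ to the base point.

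The map $c$ has degree $\pm1$ between $(k+2)$-spheres, so it is a homotopy equivalence. By homotopy extension, there is a map $X\times I^k\to\partial I^{3+k}$ that agrees with $f\times\mathrm{id}$ wherever the latter takes values in the boundary.

Restrict this map to the graph of $(f_4,\dots,f_{3+k})$. We get $h:X\to\partial I^{3+k}$ agreeing with $F=(f_1,\dots,f_{3+k})$ on $F^{-1}(\partial I^{3+k})$. By (3), there is $x$ with $F(x)=-h(x)$. Then $F(x)$ lies on the boundary, so $h(x)=F(x)=-h(x)$. Thus $h(x)=0$, which is not a boundary point. This contradiction proves the proposition, and with it Theorem D(2). ∎
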